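\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Semistable models and big central nodes]{Semistable models of smoothings of surface singularities with big central node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jeon and Shin that $P$-resolutions account for all deformation components of a weighted homogeneous surface singularity with big central node. The proof shows that a semistable minimal model of a smoothing has irreducible central fiber.
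\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a quotient surface singularity, J.~Koll\'ar and N.~I.~Shepherd-Barron \cite{KSB} matched the irreducible components of the deformation space with certain partial resolutions, the \emph{$P$-resolutions}. Koll\'ar \cite[Conjecture~6.2.1]{Kol91} proposed an extension to all rational surface singularities: the total space $\cX$ of a one-parameter smoothing should have finitely generated canonical algebra $\bigoplus_{m\ge0}\mathcal{O}_{\cX}(mK_{\cX})$.

Let $(X,0)$ be a rational surface singularity. The $\QQ$-Gorenstein deformations of a $P$-resolution of $X$ blow down to a component of $\Def(X)$. This defines a map $\phi_P\colon\mathscr{P}(X)\to\mathscr{C}(X)$ from the set of $P$-resolutions to the set of components, and the conjecture holds for $X$ when $\phi_P$ is surjective.

We say that a normal surface singularity has a \emph{big central node} if its minimal resolution graph is a star of smooth rational curves, with $t$ branches and a central curve of self-intersection $-d$, where $d\ge t+3$. Such a singularity is rational. J.~Jeon and D.~Shin \cite[Theorem~1.1]{JS} proved the following for weighted homogeneous $X$. Our proof makes no use of the $\mathbb{C}^*$-action.

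\begin{theorem}\label{thm:main}
Let $(X,0)$ be a surface singularity with big central node.
\begin{enumerate}
\item Every irreducible component of $\Def(X)$ is parametrized by a $P$-resolution; that is, $\phi_P$ is surjective.
\item Koll\'ar's conjecture holds for every one-parameter smoothing of $X$.
\item The $P$-resolutions of $X$ are exactly the surfaces constructed in Cases~A and~B of Section~\ref{sec:construction}.
\end{enumerate}
\end{theorem}

The proof in \cite{JS} goes through picture deformations of sandwiched singularities. It classifies the combinatorial incidence matrices of $X$, realizes each of them by following a $P$-resolution through explicit flips, and then applies the theorem of H.~Park and D.~Shin \cite{PS22} that the matrix determines the component.

Park and Shin \cite[Theorems~III and~IV]{PS26} have since proved finite generation for all rational singularities with $d\ge t+3$ at every node, and have disproved the conjecture for $d=t+2$ and $d=t+1$. They construct a projective family containing the versal deformation, derive a criterion for finite generation in terms of multiplicities and colengths of pluricanonical specialization ideals, and verify it by bounding pole orders. Our argument needs neither incidence matrices nor this criterion. It does not address the realization of incidence matrices, or graphs with several nodes.

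We return to the method of \cite[\S3]{KSB} and take a semistable minimal model of a smoothing. The whole problem is to show that its central fiber is irreducible. If it is not, then nefness of the canonical divisor forces the strict transform of $X$ to meet the other components along the central curve alone (Lemma~\ref{lem:start}). On the minimal resolution of the adjacent component, this curve has self-intersection at least $d-t\ge3$ (Lemma~\ref{lem:cross}). That component is then ruled and has exactly one further double curve, across which the same inequality holds again (Lemma~\ref{lem:ruled}). So the central fiber would contain an endless chain of components. This proves (1) and (2). Part (3) is a separate, elementary computation on surfaces.

Several ingredients are known. Lemma~\ref{lem:cross} is the usual triple point formula in the presence of quotient singularities (for the local form, cf.\ \cite{Kaw}). The first step of Lemma~\ref{lem:ruled} is the classical description of surfaces containing a smooth rational curve of positive self-intersection (cf.\ \cite{Har}). We include proofs of both. The number $d-t$ is the self-intersection of the curve at infinity in Pinkham's compactification \cite{Pin}, and the bound $d\ge t+3$ plays a similar role for symplectic fillings in \cite{Sta,CP}. The shape of the list in (3) is due to Jeon and Shin.

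\section{$P$-resolutions and semistable minimal models}

This section collects the general results that we use. None of them involves the hypothesis on the central node. We work over $\mathbb{C}$.

\subsection{$P$-resolutions}

We write $[c_1,\dots,c_r]$ for a Hirzebruch--Jung continued fraction, for a chain of smooth rational curves of self-intersections $-c_j$, and for the cyclic quotient singularity to which the chain contracts.

\begin{definition}[Koll\'ar--Shepherd-Barron {\cite[\S3]{KSB}}]
The singularities of \emph{class $T$} are the cyclic quotients $\frac1{\delta n^2}(1,\delta na-1)$ with $\delta\ge1$, $0<a<n$ and $\gcd(a,n)=1$. A proper birational morphism $Y\to X$ is a \emph{$P$-resolution} if $Y$ is normal, each singular point of $Y$ is a rational double point or of class $T$, and $K_Y$ is relatively ample.
\end{definition}

\begin{proposition}[Koll\'ar--Shepherd-Barron {\cite[3.10, 3.11]{KSB}}]\label{prop:T}
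A quotient surface singularity with a $\QQ$-Gorenstein smoothing is a rational double point or of class $T$. The chains of class $T$ arise from $[4]$ and $[3,2,\dots,2,3]$ by iterating the operation $[c_1,\dots,c_r]\mapsto[2,c_1,\dots,c_{r-1},c_r+1]$ and its mirror image.
\end{proposition}

Let $\Def^{\mathrm{QG}}(Y)$ be the base of the versal $\QQ$-Gorenstein deformation of $Y$. The next statement is what defines the map $\phi_P$.

\begin{proposition}[Koll\'ar {\cite[Theorem~29]{Kol24}}]\label{prop:phi}
Let $Y$ be a $P$-resolution of a rational surface singularity $X$. Blowing down deformations gives a finite morphism from $\Def^{\mathrm{QG}}(Y)$ onto an irreducible component $\phi_P(Y)$ of $\Def(X)$.
\end{proposition}

We also use that the versal deformation of $X$ has an algebraic representative \cite{Elk}, and that for rational $X$ the general fiber over each component is smooth (a standard consequence of \cite{Art}). An \emph{arc} is a map from a smooth curve germ $(\Delta,0)$, whose parameter we call $s$. A deformation does not determine the arc that induces it, so we record the following standard fact.

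\begin{lemma}\label{lem:arc}
If two arcs $\gamma,\gamma'$ in $\Def(X)$ induce isomorphic deformations of $X$, then they lie in the same irreducible components.
\end{lemma}

\begin{proof}
We work formally. Let $R$ be the complete local ring of $\Def(X)$, and let $\mathfrak p$ be a minimal prime with $\gamma^*\mathfrak p=0$. Pull the versal family back to $\Def(X)\times\Delta$. The slice $s=0$ and the graph of $\gamma$ meet in a reduced point, and the family is induced by the identity on the slice and by $\gamma'$ on the graph. By versality these two maps extend to a map $h\colon\Def(X)\times\Delta\to\Def(X)$. The kernel of $h^*\colon R\to(R/\mathfrak p)[[s]]$ is prime. Setting $s=0$ shows that it lies in $\mathfrak p$, so it equals $\mathfrak p$. Restricting to the graph gives $\gamma'^*\mathfrak p=0$.
\end{proof}

\subsection{Semistable minimal models}\label{sec:model}

We follow the terminology of \cite{KM}.

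\begin{proposition}[Koll\'ar--Mori {\cite[3.39, 5.20, 5.51]{KM}}]\label{prop:KM}
\leavevmode
\begin{enumerate}
\item \textup{(Negativity lemma)} Let $h\colon Z\to Z'$ be a proper birational morphism of normal varieties, and let $K_Z+B$ and $K_{Z'}+B'$ be $\QQ$-Cartier. If $K_Z+B$ is $h$-nef and $h_*B\le B'$, then $K_Z+B\le h^*(K_{Z'}+B')$.
\item A dlt pair with reduced boundary is plt if and only if the irreducible components of the boundary are disjoint. In that case the boundary is normal.
\item The pull-back of a plt pair by a finite cover that is \'etale in codimension one is plt.
\end{enumerate}
\end{proposition}

The exceptional set over a smooth variety is a union of divisors of positive discrepancy. So (1) has the following consequence.
\begin{equation}\label{eq:iso}
\text{If $Z'$ is smooth and $K_Z$ is $h$-nef, then $h$ is an isomorphism.}
\end{equation}

Let $\cX\to\Delta$ be an algebraic smoothing of a normal surface singularity $(X,0)$. We choose a representative that is smooth over $\Delta$ away from the point $0$.

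\begin{theorem}[Semistable reduction and the minimal model program {\cite[\S\S7.1--7.2]{KM}}]\label{thm:mmp}
After a finite base change of $\Delta$, there is a projective birational morphism $g\colon\cY\to\cX$ such that $\cY$ is $\QQ$-factorial and terminal, its central fiber $Y_0$ is reduced, $(\cY,Y_0)$ is dlt, and $K_{\cY}$ is $g$-nef.
\end{theorem}

We call $\cY$ a \emph{minimal model} of the smoothing. Being terminal, it has isolated singularities. By \eqref{eq:iso}, $g$ is an isomorphism over $\cX\setminus\{0\}$. Hence $Y_0$ consists of the strict transform $Y$ of $X$ and of projective surfaces mapping to $0$, which we call the \emph{exceptional components}. The fiber $Y_0$ is connected, because $g$ has connected fibers.

A \emph{double curve} is an irreducible curve lying on more than one component of $Y_0$. Let $D_S$ be the sum of the double curves on a component $S$. Adjunction for dlt pairs gives the following.

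\begin{proposition}[Koll\'ar {\cite[4.16, 4.19]{Kol13}}]\label{prop:adj}
Each double curve lies on exactly two components, which are transversal at its general point. Each component $S$ is normal, the pair $(S,D_S)$ is dlt, and $(K_{\cY}+Y_0)|_S=K_S+D_S$.
\end{proposition}

Let $\mu\colon\widetilde S\to S$ be the minimal resolution, and write
\[
K_{\widetilde S}+B_S=\mu^*(K_S+D_S).
\]
This divisor is nef over $\cX$, since $Y_0$ is principal. The divisor $B_S$ is effective because $\mu$ is minimal, and its support contains $\mu^{-1}(D_S)$. The strict transforms of the double curves have coefficient $1$ in $B_S$. All other coefficients are less than $1$, by the dlt property.

\section{Double curves of a minimal model}

We keep the notation of Section~\ref{sec:model}. We first compare the two sides of a double curve, and then pass from one double curve to the next.

\subsection{The two sides of a double curve}

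Call a double curve $C\subset S\cap S'$ \emph{isolated} if it is a connected component of $D_S$. A third component of $Y_0$ through a point of $C$, being $\QQ$-Cartier, would cut out another double curve on $S$ through that point. So near an isolated $C$ we have $Y_0=S+S'$ and $S\cap S'=C$. In particular, the definition is symmetric in $S$ and $S'$. By Proposition~\ref{prop:KM}(2), the curve $C$ is smooth and $(S,C)$ is plt near $C$.

We write $\widetilde C$ for the strict transform of $C$ on $\widetilde S$, and $m_S(C)$ for its self-intersection.

\begin{lemma}\label{lem:cross}
Let $C\subset S\cap S'$ be an isolated double curve. Then $S$ and $S'$ are singular at the same points of $C$. If $\tau(C)$ is the number of these points, then
\[
m_S(C)+m_{S'}(C)+\tau(C)=0.
\]
Moreover, $A\cdot\widetilde C\le1$ for every $\mu$-exceptional curve $A\subset\widetilde S$.
\end{lemma}

\begin{proof}
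Fix $p\in C$. Let $n$ be the least positive integer such that $nS$ is Cartier at $p$, and let $\mathcal U\to(\cY,p)$ be the normal cyclic cover obtained by taking an $n$-th root $x$ of an equation of $nS$. It is \'etale away from $p$ and has one point over $p$. Put $y=s/x$. The preimages of $S$ and $S'$ are the Cartier divisors $U=(x=0)$ and $U'=(y=0)$.

We apply Proposition~\ref{prop:KM}(2) and (3) twice. Since $(\cY,S)$ is plt, so is $(\mathcal U,U)$, and hence $U$ is normal. Since $(S,C)$ is plt, so is $(U,U'|_U)$, and hence the Cartier divisor $U'|_U=(x=y=0)$ is a smooth curve. Therefore $\mathcal U$ is smooth, and $x,y$ extend to a system of eigencoordinates $x,y,z$. The group acts freely off the origin and fixes $xy=s$. So, analytically,
\[
(\cY,p)\cong\mathbb{C}^3/\tfrac1n(q,-q,1),\qquad \gcd(q,n)=1.
\]

If $n=1$, then both surfaces are smooth at $p$. Otherwise take $0<q<n$. The two surfaces have singularities $\frac1n(1,n-q)$ and $\frac1n(1,q)$, and in both of them $C$ is the image of the $z$-axis. On each minimal resolution, the strict transform of $C$ meets only the first curve of the exceptional chain, and meets it transversally in one point. That curve has coefficient $(n-q)/n$, respectively $q/n$, in the pull-back of $C$. These two numbers add up to $1$, so
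\[
m_S(C)+m_{S'}(C)+\tau(C)=(C^2)_S+(C^2)_{S'}=(S'+S)\cdot C=Y_0\cdot C=0.\qedhere
\]
\end{proof}

\subsection{Exceptional components}

\begin{lemma}\label{lem:ruled}
Let $C\cong\PP^1$ be an isolated double curve on an exceptional component $S$, and suppose that $m=m_S(C)\ge3$. Then $S$ contains exactly one other double curve $C'$. It is isolated and rational, and
\[
m_S(C')+\tau(C')\le-m.
\]
\end{lemma}

\begin{proof}
Successively contract $(-1)$-curves disjoint from $\widetilde C$ until none is left. This gives $\nu\colon\widetilde S\to\Sigma$, which is an isomorphism over a neighborhood of the image of $\widetilde C$. Denote this image again by $C$, and put $B=\nu_*B_S$. Then $K_\Sigma+B$ is nef. Since $C$ is isolated, Lemma~\ref{lem:cross} shows that every component $\Gamma\ne C$ of $B$ satisfies
\begin{equation}\label{eq:lines}
\Gamma\cdot C\le1,\qquad\text{and}\qquad\Gamma\cdot C=0\ \text{ if $\Gamma$ has coefficient $1$.}
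\end{equation}

\emph{Step 1: $\Sigma$ is a Hirzebruch surface and $C$ is a section.}
The curve $C$ is nef and $(K_\Sigma+C)\cdot C=-2$. By the cone theorem, $K_\Sigma+C$ is negative on some $K_\Sigma$-negative extremal ray. Such a ray is spanned by a $(-1)$-curve, by a line in $\Sigma=\PP^2$, or by a fiber $F$ of a $\PP^1$-bundle structure on $\Sigma$ \cite[1.24, 1.28]{KM}. In the first case the $(-1)$-curve would be disjoint from $C$, which is excluded. In the second case $C$ would be a conic, so $B=C$ by \eqref{eq:lines}, and $K_\Sigma+B$ would not be nef. Thus we are in the third case, and $C\cdot F<2$. Since $C^2>0$, we get $C\cdot F=1$. So $C$ is a section and $\Sigma=\mathbb F_e$ for some $e\ge0$.

\emph{Step 2: the second double curve.}
Let $\sigma$ be a section with $\sigma^2=-e$, and put $c=C\cdot\sigma\ge0$. Then $C\equiv\sigma+(e+c)F$ and $m=e+2c$. An irreducible curve $\Gamma$ that is neither $\sigma$ nor a fiber satisfies
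\begin{equation}\label{eq:three}
\Gamma\cdot C\ge e+c\ge m/2>1.
\end{equation}
By \eqref{eq:lines}, it follows that $B=C+b\sigma+\sum b_iF_i$, where the $F_i$ are distinct fibers and $b_i<1$. Now $0\le(K_\Sigma+B)\cdot F=b-1$ gives $b=1$. By \eqref{eq:lines} again, $c=0$, and so $\sigma^2=-m$.

The divisor $B$ has simple normal crossings, and its two components of coefficient $1$ are disjoint. Hence $(\Sigma,B)$ is plt. The negativity lemma gives $K_{\widetilde S}+B_S\le\nu^*(K_\Sigma+B)$, so no $\nu$-exceptional curve has coefficient $1$ in $B_S$. Therefore $D_S=C+C'$, where $\widetilde C'$ is the strict transform of $\sigma$. As $C$ is isolated, so is $C'$.

\emph{Step 3: the inequality.}
Over each singular point of $S$ on $C'$ there is a $\mu$-exceptional curve that meets $\widetilde C'$ and misses $\widetilde C$. By \eqref{eq:three}, the only curve on $\Sigma$ that misses $C$ is $\sigma$. So $\nu$ contracts these $\tau(C')$ curves to points of $\sigma$. The points are distinct, because $\widetilde C'\to\sigma$ is an isomorphism. Thus $\nu$ blows up at least $\tau(C')$ points of $\sigma$, and $m_S(C')\le-m-\tau(C')$.
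\end{proof}

\begin{remark}
For $m=2$ the argument fails when $C$ is the diagonal of $\PP^1\times\PP^1$, and for $m=1$ it fails when $C$ is a line in $\PP^2$. These are also the values of $d-t$ in the counterexamples of \cite{PS26}.
\end{remark}

\section{Deformations of singularities with big central node}

From now on $(X,0)$ has a big central node. Let $V\to X$ be the minimal resolution, $E$ its reduced exceptional divisor and $A_c$ the central curve. The $i$-th branch is $[a_{i,1},\dots,a_{i,n_i}]$, read outward from $A_c$. A curve keeps its name when we pass to a strict transform.

\subsection{Smoothings}

Let $\cY$ be a minimal model of an algebraic smoothing of $X$, and let $Y\subset Y_0$ be the strict transform of $X$.

\begin{lemma}\label{lem:start}
If $D_Y\ne0$, then $D_Y=A_c$ and $m_Y(A_c)+\tau(A_c)\le t-d$.
\end{lemma}

\begin{proof}
The resolution $\widetilde Y$ of $X$ maps to $V$ by a sequence $\rho$ of point blow-ups over $E$, and $\rho_*B_Y\le E$. Define $G$ by $K_{\widetilde Y}+G=\rho^*(K_V+E)$. The negativity lemma gives $0\le B_Y\le G$.

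At each blow-up, the coefficient in $G$ of the new curve is one less than the sum of the coefficients of the curves through the center. So all coefficients are integers at most $1$, and a new curve has coefficient $1$ exactly when its center is a crossing of two curves of coefficient $1$. Hence the curves of positive coefficient in $G$ again form a star with center $A_c$ and $t$ branches. This star contains the support of $B_Y$.

Suppose that a branch of the star contains a curve of coefficient $1$ in $B_Y$, and let $A$ be the outermost such curve. It has at most two neighbors in the star, and the outer one, if present, has coefficient less than $1$. Then
\[
(K_{\widetilde Y}+B_Y)\cdot A=-2+(B_Y-A)\cdot A<0,
\]
which contradicts nefness. So $D_Y=A_c$.

Blow-ups do not increase self-intersections, so $m_Y(A_c)\le-d$. Over each singular point of $Y$ on $A_c$ lies a component of $B_Y$ adjacent to $A_c$, so $\tau(A_c)\le t$.
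\end{proof}

\begin{theorem}\label{thm:smoothing}
After a finite base change, every algebraic smoothing of $X$ is the blow-down of a $\QQ$-Gorenstein smoothing of a $P$-resolution of $X$.
\end{theorem}

\begin{proof}
Suppose that $Y_0$ is reducible. Then $D_Y\neq0$, since $Y_0$ is connected. Put $S_0=Y$ and $C_0=A_c$. By Lemma~\ref{lem:start} and $d\ge t+3$, the following holds for $j=0$:
\begin{equation}\label{eq:induction}
C_j\subset S_j\text{ is an isolated rational double curve, and }m_{S_j}(C_j)+\tau(C_j)\le-3.
\end{equation}
Given \eqref{eq:induction}, let $S_{j+1}$ be the other component containing $C_j$. Lemma~\ref{lem:cross} gives $m_{S_{j+1}}(C_j)\ge3$. In particular $S_{j+1}\ne Y$. By Lemma~\ref{lem:ruled}, $S_{j+1}$ has exactly one other double curve $C_{j+1}$, and \eqref{eq:induction} holds for $j+1$.

Consider the finite graph whose vertices are the components of $Y_0$ and whose edges are the double curves. We have found an infinite walk without backtracking that starts at a vertex of degree one and afterwards visits only vertices of degree two. Such a walk never repeats a vertex, which is absurd.

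Hence $Y_0=Y$, the pair $(\cY,Y)$ is plt, and $g$ contracts no divisor. The divisor $K_{\cY}$ is $g$-nef and $g$-big. By the relative basepoint-free theorem \cite[3.24]{KM}, it defines a crepant birational morphism $\cY\to\cY'$ over $\cX$ such that $K_{\cY'}$ is relatively ample. Let $Y'$ be the central fiber of $\cY'$. The pair $(\cY',Y')$ is again plt. So $Y'$ is normal and klt, and therefore has quotient singularities \cite[5.50, 5.51, 4.18]{KM}. The family $\cY'$ is a $\QQ$-Gorenstein smoothing of $Y'$ that blows down to $\cX$. By Proposition~\ref{prop:T}, $Y'$ is a $P$-resolution.
\end{proof}

\subsection{Irreducible components}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)} and \textup{(2)}]
(1) Let $W$ be a component of $\Def(X)$. It corresponds to a point on the normalization of a reduced algebraic representative of $\Def(X)$. A general algebraic curve through that point gives an arc $\gamma$ that lies in $W$, lies in no other component, and induces an algebraic smoothing. By Theorem~\ref{thm:smoothing}, after a base change this smoothing is also induced by an arc in $\phi_P(Y)$, for some $P$-resolution $Y$. By Lemma~\ref{lem:arc}, $\gamma$ lies in $\phi_P(Y)$. So $W=\phi_P(Y)$.

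(2) This is the usual consequence of (1). Let $\cX\to\Delta$ be any smoothing, possibly analytic. By (1) and Proposition~\ref{prop:phi}, a finite base change $\cX'$ of $\cX$ is the blow-down of a $\QQ$-Gorenstein deformation $\cY$ of a $P$-resolution $Y$. By \eqref{eq:iso}, the morphism $\cY\to\cX'$ is an isomorphism on nearby fibers. So it contracts no divisor, and the canonical algebra of $\cX'$ is the section algebra of the relatively ample divisor $K_{\cY}$. It is therefore finitely generated. Flat pull-back preserves reflexive sheaves, so this algebra is the pull-back of the canonical algebra of $\cX$. Finite generation descends because $\cX'\to\cX$ is faithfully flat.
\end{proof}

The proof of (2) recovers $Y$ from any smoothing in $\phi_P(Y)$, as the central fiber of the $\Proj$ of the canonical algebra. So $\phi_P$ is in fact bijective.

\subsection{Construction of the $P$-resolutions}\label{sec:construction}

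As in \cite{JS}, we assemble the $P$-resolutions of $X$ from those of cyclic quotient singularities, which are finite in number and explicitly known \cite{KSB,Ste}.

For a $P$-resolution $Y$ with minimal resolution $\mu\colon\widetilde Y\to Y$, write $\mu^*K_Y=K_{\widetilde Y}+\sum b(A)A$. Call $A$ a \emph{$T$-curve} if $\mu$ contracts it to a point of class $T$. Then $0<b(A)<1$ for $T$-curves, and $b(A)=0$ for all other curves. In each case below we define a partial resolution $X'\to X$ with cyclic quotient singularities, and then a surface $Y\to X'$.

\smallskip
\textbf{Case A.} Contract the $t$ branches of $V$ to obtain $X'$. Obtain $Y$ by choosing any $P$-resolution of each singular point of $X'$.

\smallskip
\textbf{Case B.} Choose a set $I$ of $\min\{t,2\}$ branches, and integers $k_i\ge0$ for $i\notin I$, such that
\begin{equation}\label{eq:bound}
d+\sum_{i\notin I}k_i\le4+\sum_{i\in I}n_i.
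\end{equation}
For each $i\notin I$, blow up $k_i$ times in succession the point where $A_c$ meets the $i$-th branch. Call the resulting surface $V'$, and let $G_i\subset V'$ be the curve of the $i$-th branch that meets $A_c$. If $k_i>0$, this branch has become
\[
[1,\underbrace{2,\dots,2}_{k_i-1},a_{i,1}+1,a_{i,2},\dots,a_{i,n_i}],
\]
and we call its second curve $H_i$. Contract all exceptional curves of $V'\to X$ except the $G_i$ to obtain $X'$. Obtain $Y$ by choosing $P$-resolutions of the singular points of $X'$ for which $A_c$ and all the $H_i$ are $T$-curves.

\smallskip
By \eqref{eq:bound}, this is a finite list. To show that it is the right one, we need two lemmas.

\begin{lemma}\label{lem:nodes}
Let $Y$ be a $P$-resolution of $X$ or of a cyclic quotient singularity. In any sequence of blow-ups leading from the minimal resolution of that singularity to $\widetilde Y$, every center is a crossing of two $T$-curves.
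\end{lemma}

\begin{proof}
The push-forward of $\mu^*K_Y$ to each intermediate surface is relatively nef. Let $A$ be the curve created by blowing up a point $p$. Intersecting with $A$ gives $-1-b(A)+\sum_{A'\ni p}b(A')\ge0$. At most two exceptional curves $A'$ pass through $p$, and each has $b(A')<1$. So there are two, and both have $b(A')>0$.
\end{proof}

\begin{lemma}\label{lem:disc}
Let $[c_1,\dots,c_r]$ be a chain of class $T$ whose curves have coefficients $b_1,\dots,b_r$. Then $\sum(c_j-3)\le1$. If $c_j\ge3$, then
\[
b_j\ge1-\frac1{c_j-2}\qquad\text{and}\qquad b_1\ge\frac1{j+1}.
\]
\end{lemma}

\begin{proof}
The first claim follows by induction from Proposition~\ref{prop:T}.

Write $[c_1,\dots,c_r]=\delta n^2/(\delta na-1)$. The log discrepancies $\alpha_j=1-b_j$ satisfy $\alpha_{j-1}+\alpha_{j+1}=c_j\alpha_j$, with $\alpha_0=\alpha_{r+1}=1$. The first curve over $\frac1N(1,Q)$ has log discrepancy $(1+Q)/N$. This gives $\alpha_1=a/n$ and, for the reversed chain, $\alpha_r=(n-a)/n$. Summing the relations, we get $\sum(c_j-2)\alpha_j=2-\alpha_1-\alpha_r=1$. The bound on $b_j$ follows.

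For the bound on $b_1$, we may assume that $j$ is the least index with $c_j\ge3$. Then $[c_j,\dots,c_r]>2$, so $\delta n^2/(\delta na-1)>(j+1)/j$. Equivalently,
\[
\delta n\bigl(n-(j+1)(n-a)\bigr)<j+1.
\]
If $b_1=(n-a)/n$ were less than $1/(j+1)$, then the bracket would be a positive integer and $n$ would exceed $j+1$. This contradicts the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(3)}]
\emph{Every surface in the list is a $P$-resolution.}
We only have to check that $K_Y$ is positive on the exceptional curves of $X'\to X$. By Lemma~\ref{lem:nodes}, applied to the singular points of $X'$, no further blow-up takes place on these curves. In Case~A we have $K_Y\cdot A_c\ge d-2>0$. In Case~B with $k_i=0$ we have $K_Y\cdot G_i\ge a_{i,1}-2+b(A_c)>0$.

Suppose that $k_i>0$. On $V'$, the chain that starts at $H_i$ and runs outward has an entry at least $3$ among its first $k_i$ entries. Blowing up crossings preserves this property. The chain of class $T$ that starts at $H_i$ is an initial segment of the resulting chain, and it does not consist of $2$'s alone, so it has the same property. Also $A_c^2\le-d-k_i$ on $\widetilde Y$, and $d\ge4$ because $t\ge1$. Lemma~\ref{lem:disc} now gives
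\[
K_Y\cdot G_i=-1+b(A_c)+b(H_i)\ge\frac1{k_i+1}-\frac1{d+k_i-2}>0.
\]

\emph{Every $P$-resolution $Y$ is in the list.}
If $\mu$ does not contract $A_c$, take $X'$ as in Case~A. Otherwise $A_c$ is a $T$-curve, since $d\ge3$. By Lemma~\ref{lem:nodes}, the exceptional curves of $\widetilde Y\to X$ form a star with $t$ branches. The chain of class $T$ through $A_c$ enters at most two of them. So we can choose $I$ such that, for $i\notin I$, the neighbor $G_i$ of $A_c$ in the $i$-th branch is not contracted by $\mu$. Let $k_i$ be the number of blow-ups in that branch with center on $A_c$, and form $V'$ and $X'$ as in Case~B. If $k_i>0$, then $G_i$ arises by blowing up $A_c\cap H_i$, so $H_i$ is a $T$-curve by Lemma~\ref{lem:nodes}.

In both cases the morphism $\widetilde Y\to X'$ contracts every $\mu$-exceptional curve, so it factors through $Y$. The morphism $Y\to X'$ is a $P$-resolution over each singular point, and it is an isomorphism elsewhere by \eqref{eq:iso}.

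It remains to verify \eqref{eq:bound} in Case~B. Let $\Gamma\subset V'$ be the maximal chain of $T$-curves through $A_c$. Apart from $A_c$, it lies in the branches in $I$. So
\[
\sum_{A\subset\Gamma}(-A^2-3)\ge d+\sum_{i\notin I}k_i-3-\sum_{i\in I}n_i.
\]
By Lemma~\ref{lem:nodes}, the remaining blow-ups on this chain take place at its own crossings, and these do not change the sum on the left. On $\widetilde Y$ the chain consists of $h\ge1$ chains of class $T$ and at least $h-1$ other curves. Each of the other curves is created by a blow-up and is not blown up afterwards, so it is a $(-1)$-curve. By Lemma~\ref{lem:disc}, the sum is at most $h-2(h-1)\le1$. This is \eqref{eq:bound}.
\end{proof}

\subsection{An example}

Take $d=6$ and the three branches $[2,2,2]$, $[3]$ and $[2]$. Case~A gives one $P$-resolution, obtained from $V$ by contracting the $(-2)$-curves.

For Case~B we use the description in \cite{Ste}. The condition on the $H_i$ leaves $k_2=1$ as the only possible nonzero $k_i$. The image of $A_c$ in $X'$ is then one of the singularities
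\[
[2,2,2,6,3],\qquad[2,2,2,6,2],\qquad[2,2,2,7,2],\qquad[3,6,2].
\]
Together they give two further $P$-resolutions of $X$. The first has the single singular point $[2,2,6]$. The second has the singular points $[2,2,2,7]$ and $[4]$, joined by the curve $G_2$, and $K_Y\cdot G_2=-1+\frac45+\frac12>0$. So $\Def(X)$ has three irreducible components.

\end{document}
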